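\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reweight}{\textnormal{\textsc{Reweight}}\xspace}
\newcommand{\block}{\textnormal{\textsc{Block}}\xspace}
\newcommand{\screen}{\textnormal{\textsc{Screen}}\xspace}
\newcommand{\stage}{\textnormal{\textsc{Stage}}\xspace}
\newcommand{\main}{\textnormal{\textsc{ProfileKnapsack}}\xspace}

\title{Submodular Maximization subject to a Knapsack Constraint:\\
The Optimal Ratio in Logarithmically Many Rounds,\\ and Tight Adaptive Complexity}
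\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parallel algorithms for maximizing a non-monotone submodular function under a knapsack constraint. With $O(\log n)$ adaptive rounds, Amanatidis et al.\ obtained a $1/9.465$ fraction of the optimum, later improved to $1/7$. We show that $O_\e(\log n)$ rounds suffice for $\alpha^*-\e$, where $\alpha^*$ is the best guarantee achievable with polynomially many value queries and unlimited adaptivity, even for a cardinality constraint. Recent work places $\alpha^*$ between $0.464$ and $0.471$; our proof does not need its value. We also obtain $4/9-\e$ in $O_\e(\log n/\log\log n)$ rounds, which matches the adaptivity lower bound of Balkanski and Singer. For monotone objectives the same number of rounds gives $1-1/e-\e$, so that approximation and adaptivity are both optimal. Finally, a combinatorial variant achieves $1/5.83-\e$ in that many rounds with $\tilde O(n^2)$ queries.
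\end{abstract}

\section{Introduction}

Many selection problems ask for a valuable subset of a large collection, where the items have costs and the value exhibits diminishing returns. Evaluating the objective is often the expensive step, so one wants to do as many evaluations as possible in parallel. The \emph{adaptive complexity} of an algorithm \citep{BS18} is the number of successive batches of value queries that it needs.

For non-monotone objectives and a knapsack constraint, \citet{AFLLMR21} gave the first constant-factor algorithm with $O(\log n)$ rounds. Their result and its successors leave two gaps. The guarantee, now $1/7$ of the optimum, is far below that of sequential algorithms. Also, the number of rounds exceeds the $\Omega(\log n/\log\log n)$ lower bound of \citet{BS18}. To our knowledge, the second gap was open even for monotone objectives and a cardinality constraint.

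\paragraph{Contribution.}
We close each of these gaps. Let $\alpha^*$ be the supremum of the guarantees of randomized algorithms that maximize a non-negative submodular function under a \emph{cardinality} constraint with polynomially many value queries. No limit is placed on their adaptivity or running time. For a \emph{knapsack} constraint and any fixed $\e>0$, we give polynomial-time algorithms with the following guarantees.
\begin{itemize}
\item $\alpha^*-\e$ in $O_\e(\log n)$ rounds (Theorem~\ref{thm:main}). This guarantee is optimal. It follows that knapsack and cardinality constraints have the same approximation threshold, and that this threshold can be approached in polynomial time.
\item $4/9-\e$ in $O_\e(\log n/\log\log n)$ rounds (Theorem~\ref{thm:fast}). This number of rounds is optimal up to a constant factor. Within it we also match, up to $\e$, every sequential algorithm for a cardinality constraint $k$ that queries only sets of size $O(k+\log n)$.
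\item $1-1/e-\e$ for monotone objectives in $O_\e(\log n/\log\log n)$ rounds (Theorem~\ref{thm:monotone}).
\item $3-2\sqrt2-\e\approx1/5.83$ by a combinatorial algorithm with $O(\e^{-1}\log n/\log\log n)$ rounds and $\tilde O(n^2)$ queries (Theorem~\ref{thm:comb}). This improves the main theorem of \citet{AFLLMR21} in approximation, adaptivity and query complexity at once.
\end{itemize}
Table~\ref{tab} gives a comparison. The first three algorithms use $n^{O(1/\e)}$ queries, and the constants hidden in the first two are enormous functions of $\e$. We do not determine $\alpha^*$, and we do not know whether $O_\e(\log n/\log\log n)$ rounds suffice for $\alpha^*-\e$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Reference & Objective & Guarantee & Adaptivity & Queries\\
\midrule
\citet{ENV19} & General & $1/e$ & $O(\log^2n)$ & poly$(n)$\\
\citet{AFLLMR21} & General & $1/9.465$ & $O(\log n)$ & $\tilde O(n^2)$\\
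\citet{Cui23} & General & $1/8$ & $O(\log n)$ & $\tilde O(n^2)$\\
\citet{Tran24} & General & $1/7$ & $O(\log n)$ & $\tilde O(n^2)$\\
Theorem~\ref{thm:main} & General & $\alpha^*$ (optimal) & $O(\log n)$ & poly$(n)$\\
Theorem~\ref{thm:fast} & General & $4/9$ & $O(\log n/\log\log n)$ & poly$(n)$\\
Theorem~\ref{thm:comb} & General & $1/5.83$ & $O(\log n/\log\log n)$ & $\tilde O(n^2)$\\
\midrule
\citet{CQ19} & Monotone & $1-1/e$ & $O(\log n)$ & poly$(n)$\\
Theorem~\ref{thm:monotone} & Monotone & $1-1/e$ & $O(\log n/\log\log n)$ & poly$(n)$\\
\bottomrule
\end{tabular}
\caption{Low-adaptivity algorithms for a knapsack constraint. All dependence on $\e$ is suppressed. Any constant guarantee requires $\Omega(\log n/\log\log n)$ rounds.}
\label{tab}
\end{table}

\paragraph{Technical Challenges.}
Threshold algorithms discard a constant fraction of the candidates in each round, which is why they take $\log n$ rounds. We reweight the candidates instead. An element that still has high marginal density after a small random step has its weight multiplied by $\ln n$. The total weight grows only when the solution grows, so it remains polynomial in $n$. Hence each element has high density in only $O(\log n/\log\log n)$ rounds.

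To match an unknown ratio, we show that a run with a poor output would yield a hard instance for every algorithm. We maintain a \emph{kernel} of bounded cost and split it into classes, within which the gradient cannot tell optimal elements from the others. Outside the kernel we find \emph{blocks} that are at least as useful as the optimal elements there. The classes and blocks define a function of constantly many variables, which we call a \emph{profile}. The algorithm can realize every symmetric point of the profile that fits the budget. In a suitable blow-up of the profile, no algorithm can find anything better.

Negative marginals cause two further difficulties. A few kernel elements may have very negative marginals, which obstructs the search for the classes; we remove them and average over several stages. Also, optimal elements that are jointly harmful might be exposed by queries to very large sets. A screening step rules this out. It is the only step that takes $\log n$ rounds.

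\paragraph{Related Work.}
\citet{Cui23} and \citet{Tran24} improved the guarantee of \citet{AFLLMR21} to $1/8$ and $1/7$. Continuous methods give $1/e$ in $O(\log^2n)$ rounds for packing constraints \citep{ENV19}, and in $O(\log n)$ rounds for a cardinality constraint \citep{EN20}; see \citet{CCK25} for a combinatorial counterpart. For monotone objectives, $1-1/e-\e$ is achievable in $O_\e(\log n)$ rounds \citep{BRS19,EN19,FMZ19,CQ19}, and the number of rounds must grow with $1/\e$ \citep{LLV20}.

In the sequential setting, \citet{BF24} achieve $0.401$. Aggarwal recently obtained $4/9$, as reported by \citet{CLSZ26}, so that constant is not new as a sequential guarantee. A preprint of \citet{AD26} reaches $2\sqrt3-3>0.4641$ for DR-submodular functions over down-closed sets; applied to the multilinear extension, it gives $\alpha^*\ge2\sqrt3-3$. \citet{FK26} show that $\alpha^*\le8/17$, and \citet{AL26} that $\alpha^*<0.4705$. None of our proofs uses these results.

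We borrow several ideas. Iterative reweighting is due to \citet{Clarkson95}. Our hard instances adapt the symmetry gap construction of \citet{Vondrak13}, which builds on \citet{FMV11}, and large queries are neutralized as in \citet{BS18}. Proving optimality without knowing the ratio is in the spirit of \citet{Raghavendra08}. The classes are found by a multicalibration argument \citep{HKRR18}, and the kernel grows like the pool of \citet{BENW16}. Screening uses multiplicative weights on greedy vectors, as in sparse submodular minimization \citep{GJS23}. Lemma~\ref{lem:fourninths} is a weighted form of the double greedy analysis \citep{BFNS15}.

\section{Preliminaries}\label{sec:prelims}

Let $\N$ be a ground set of $n\ge16$ elements, and let $f:2^{\N}\to\mathbb R_{\ge0}$ be submodular: the marginal $f(i\,|\,S)=f(S\cup\{i\})-f(S)$ of an element $i\notin S$ is non-increasing in $S$. The multilinear extension $F(x)$ is the expected value of a set that contains each $i$ independently with probability $x_i$. We write $t_+=\max\{t,0\}$ and $t_-=(-t)_+$, and use $\vee,\wedge$ for coordinatewise maximum and minimum.

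\paragraph{The problem.}
Each element has a cost $c_i\in[0,B]$. We write $c(S)=\sum_{i\in S}c_i$ and $c(x)=\sum_ic_ix_i$. Let $O^*$ maximize $f$ subject to $c(O^*)\le B$, and let $\OPT=f(O^*)$. An algorithm has \emph{guarantee} $\alpha$ if it always returns a feasible set, of expected value at least $\alpha\,\OPT$. A \emph{round} is a batch of polynomially many value queries that depend only on the answers from earlier rounds.

An algorithm for a cardinality constraint $k$ is \emph{$\lambda$-local}, where $\lambda\ge1$, if it queries only sets of size at most $\lambda(k+\log n)$. We define $\alpha_\lambda$ like $\alpha^*$, with the supremum restricted to $\lambda$-local algorithms.

\paragraph{The precision parameter.}
We assume that $1/\e$ is an integer and that $\e\le1/100$. A \emph{constant} may depend on $\e$, and on $\lambda$ where it is relevant. The notation $O(\e)$ hides only absolute factors.

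\paragraph{Standard tools.}
The gradient of $F$ is non-increasing, so $F$ is concave along non-negative directions. We also need the following facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $x_i\le1-\delta$ for all $i\in S$, then $-\sum_{i\in S}\partial_iF(x)\le F(x)/\delta$. If $x_i\ge\delta$ for all $i\in S$, then $\sum_{i\in S}\partial_iF(x)\le F(x)/\delta$.
\item[(ii)] Suppose that a random set $X$ misses each element of $O$ with probability at most $p$, and contains each other element with probability at most $q$. Then $\E f(X)\ge(1-p-q)f(O)$.
\item[(iii)] If all costs are positive and all marginals are at most $\delta$, then any $x$ can be rounded, without queries, to a set $X$ with $c(X)\le c(x)$ and $\E f(X)\ge F(x)-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $0\le F(x\pm\delta\one_S)\le F(x)\pm\delta\sum_{i\in S}\partial_iF(x)$. For (ii), $\E f(X)$ is at least the Lov\'asz extension $\int_0^1f(\{i:\Pr[i\in X]>t\})\,dt$ \citep{Lovasz83}, and the integrand equals $f(O)$ for $q<t<1-p$. Part (iii) is pipage rounding \citep{AS04}. Since $F$ is convex along $\one_i/c_i-\one_j/c_j$, mean-zero moves in such directions leave at most one fractional coordinate, with no loss in expectation. Set that coordinate to zero.
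\end{proof}

\begin{lemma}[Hedge; {\citealp[Theorem~2.2]{CL06}}]\label{lem:hedge}
There is a rule that computes a distribution $\pi^t$ on $d$ experts from $\ell^1,\dots,\ell^{t-1}$ such that, for all $\ell^1,\dots,\ell^T\in[-W,W]^d$ and every expert $i$,
\[
\frac1T\sum_t\ell^t_i\ \ge\ \frac1T\sum_t\langle\pi^t,\ell^t\rangle-2W\sqrt{\frac{\ln d}{T}}.
\]
\end{lemma}

\paragraph{Guesses.}
To \emph{guess} a quantity means to try all its possible values in parallel. Every branch stops within the resource bounds proved for correct guesses. A last round selects the best feasible output. It therefore suffices to analyze one branch, whose guesses may depend on $O^*$ and on earlier random outcomes.

\paragraph{Normalized instances.}
Let $v=\max_{|S|\le1}f(S)$. Then $v\le\OPT$ and $f\le nv$, and we may assume $v>0$. Guessing one of $O(\log n)$ scales, we arrange that $1/2\le\OPT\le1$. Build a set $H$ by adding elements of $O^*$ with marginal value above $\e$ for as long as possible. Then $|H|\le1/\e$.

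We guess $H$, replace $f$ by $f(H\cup\cdot)$ on $\N\setminus H$, and reduce the budget by $c(H)$. We delete the elements that no longer fit or have $f(i\,|\,H)>\e$. This preserves $\OPT$, and all marginals are now at most $\e$. We rescale the budget to $1$; if it was $0$, so are all remaining costs. Finally, we raise every cost to at least $\e/n$, after which $c(O^*)\le1+\e$. We keep writing $n$ for the original size.

For $\nu\ge1$ we have $F(x/\nu)\ge F(x)/\nu$. Taking $\nu=\max\{1,c(x)\}$ in Lemma~\ref{lem:basic}(iii), we see that
\begin{equation}\label{eq:round}
\text{$x$ yields a feasible set of expected value at least $F(x)/\nu-\e$; in particular, $F(x)\le2\nu$.}
\end{equation}

\paragraph{Estimates.}
We will need values and partial derivatives of averages of $F$, with additive error either a small constant or a small constant times $c_i$. Since $0\le f\le n$ and $c_i\ge\e/n$, one round with polynomially many samples gives any batch of such estimates, by Hoeffding's inequality. With probability at least $1-\e$, all estimates on the analyzed branch are accurate. We assume that they are, at a loss of $O(\e)$.

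\section{Non-Monotone Submodular Maximization}\label{sec:main}

Sections~\ref{sec:reweight} and~\ref{sec:block} present the parallel routines. Section~\ref{sec:profiles} defines profiles and shows why they contain good solutions. Section~\ref{sec:stage} constructs a profile, and Section~\ref{sec:alg} assembles the algorithm. The instance is normalized throughout.

\subsection{\reweight: Thresholding in fewer rounds}\label{sec:reweight}

Let $G$ be an average of functions $x\mapsto F(v+x)$ on $[0,\gamma]^{\N}$. The routine \reweight receives a threshold $\tau\ge0$, a budget $\sigma$, the cap $\gamma$, a precision $\delta\in(0,1)$, and a point $x\in[0,\gamma]^{\N}$ with $c(x)<\sigma$. In each round it tries a step of cost at most $\delta\sigma$, and keeps the coordinates that still have high density after the step.

\begin{algorithm}[ht]
\caption{\reweight$(G,x,\tau;\sigma,\gamma,\delta)$}
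\begin{algorithmic}[1]
\STATE $w_i\gets1$ for all $i$, and $r\gets\lceil2\delta^{-2}\ln n/\ln\ln n\rceil$
\FOR{$j=1,\dots,r$}
\STATE $u^j_i\gets\min\{\gamma,\ x_i+\delta\sigma w_i/(c_i\,w(\N))\}$ for all $i$
\STATE Compute estimates $g_i\in[\partial_iG(u^j)-\delta c_i,\ \partial_iG(u^j)]$ \COMMENT{one round}
\STATE $V^j\gets\{i:u^j_i<\gamma\text{ and }g_i\ge\tau c_i\}$
\STATE $x_i\gets u^j_i$ and $w_i\gets w_i\ln n$ for all $i\in V^j$
\STATE \textbf{if} $c(x)\ge\sigma$ \textbf{then return} $x$ \COMMENT{the call is \emph{full}}
\ENDFOR
\STATE \textbf{return} $x$ and the pairs $(u^j,V^j)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reweight}
Suppose that \reweight starts at $x$ and returns $x'$.
\begin{enumerate}
\item[(a)] We have $x\le x'\le\gamma\one$, $c(x')\le(1+\delta)\sigma$ and $G(x')-G(x)\ge\tau\,c(x'-x)$.
\item[(b)] We have $c((u^j-x')_+)\le\delta\sigma$. If $i\notin V^j$ and $u^j_i<\gamma$, then $\partial_iG(u^j)\le(\tau+\delta)c_i$.
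\item[(c)] If the call is not full, every element lies in at most $\delta r$ of the sets $V^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Iteration $j$ increases only coordinates in $V^j$ and stays below $u^j$. Their partial derivatives are therefore at least $\tau c_i$ along the move. This gives (a), and (b) is immediate.

The coordinates in $V^j$ are not capped, so iteration $j$ raises $c(x)$ by exactly $\Delta_j=\delta\sigma\,w(V^j)/w(\N)$. It multiplies $w(\N)$ by at most $1+\Delta_j\ln n/(\delta\sigma)$. If the call is not full, then $\sum_j\Delta_j<\sigma$, so the final total weight is at most $n^{1+1/\delta}$. An element in $k$ of the sets has weight $(\ln n)^k$. Thus $k\le(2/\delta)\ln n/\ln\ln n\le\delta r$.
\end{proof}

As a first application, we bound all marginal densities by $\Lambda=6/\e^2$.

\begin{lemma}\label{lem:lipschitz}
One call to \reweight and one guess give a multilinear extension $\tilde F$ of a non-negative submodular function on a subset of $\N$, and costs $\tilde c\ge c$, with the following properties.
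\begin{enumerate}
\item[(a)] $\partial_i\tilde F\le\Lambda\tilde c_i$ for all $i$, and $\tilde F(x)\le2+2\tilde c(x)$ for all $x$.
\item[(b)] Some set $O$ has $\tilde c(O)\le1+2\e$ and $\tilde F(\one_O)\ge(1-3\e)\OPT$.
\item[(c)] Any $x$ with $\tilde c(x)\le1+O(\e)$ yields a feasible set of expected value at least $\tilde F(x)-O(\e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Run \reweight$(F,0,\Lambda/2;\e,\e,\e)$. A full call would reach value $3/\e$ at cost below $1$, contradicting \eqref{eq:round}. By Lemmas~\ref{lem:reweight}(c) and~\ref{lem:basic}(ii), the average over $j$ of $F(u^j+(1-\e)\one_{O^*\setminus V^j})$ is at least $(1-3\e)\OPT$. Guess an index $j$ that achieves this. Put $O=O^*\setminus V^j$, and $\tilde F(x)=F(u^j+(1-\e)x)$ for $x$ supported on $\N\setminus V^j$.

The remaining elements with $u^j_i<\e$ satisfy $\partial_iF(u^j)\le\Lambda c_i$ and keep their costs. For those with $u^j_i=\e$, take an upper estimate $g_i$ of $\partial_iF(u^j)$ with error at most $1/n$, and put $\tilde c_i=\max\{c_i,g_i/\Lambda\}$. Since $c(u^j)\le2\e$, we have $F(u^j)\le2$. By Lemma~\ref{lem:basic}(i), the costs rise by at most $(2/\e+1)/\Lambda\le\e$ in total. The other assertions follow from \eqref{eq:round}.
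\end{proof}

For the rest of Section~\ref{sec:main} we drop the tildes, let $\N$ be the remaining ground set, and fix this set $O$.

\subsection{\block and \screen: Competing with an unknown set}\label{sec:block}

Both routines concern a set $A$ that is unknown to the algorithm and affects only the correct guess. The first finds a small vector that gains value at least as fast as $A$ would.

\begin{lemma}[\block]\label{lem:block}
Let $1/\delta$ be an integer and let $c(A)\le\beta$. Suppose that $\partial_iG\le\Lambda c_i$, and that $\sum_i(\partial_iG(y))_-\le M_1$ whenever $c(y)\le(1+2\delta)\sigma$. With $O(\Lambda/\delta)$ calls to \reweight and one guess, we find $y\in[0,\gamma]^{\N}$ such that $c(y)\le(1+2\delta)\sigma$ and
\[
G(y)-G(0)\ \ge\ \frac\sigma\beta\sum_{i\in A:\,y_i<\gamma}(\partial_iG(y))_+-(\Lambda+2)\delta\sigma-\gamma M_1 .
\]
\end{lemma}
\begin{proof}
Starting from $0$, call \reweight with thresholds $\Lambda+\delta,\Lambda,\dots,\delta,0$. Each call continues from the previous output, and we stop after a full call. The first call adds nothing, so there is a last call that is not full. Let $\tau$ be its threshold, and let $x$ be the final vector. Either $\tau=0$, or the next call is full. In both cases $G(x)-G(0)\ge(\tau-\delta)\sigma$.

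By Lemma~\ref{lem:reweight}(c), the call with threshold $\tau$ has an index $j$ with $c(A\cap V^j)\le\delta\beta$. Guess it and put $y=x\vee u^j$. Then $G(y)\ge G(x)-\gamma M_1$. Since $y\ge u^j$, the sum in the statement is at most $(\tau+\delta)\beta+\Lambda\delta\beta$.
\end{proof}

The second routine finds a set of bounded cost outside which most of $A$ does almost no harm.

\begin{lemma}[\screen]\label{lem:screen}
Let $g$ be a non-negative submodular function whose values can be estimated, with $g(i\,|\,S)\le\Lambda c_i$ and $g(\emptyset)\le M_0$. Let $c(A)\le2$. With $O_\e(\log n)$ rounds and one guess, we find a set $Z$ with $c(Z)\le8M_0/\e^2$ such that $A\setminus Z$ splits into two sets $A',A''$ with
\[
g(A')\ge g(\emptyset)-\e^2\qquad\text{and}\qquad c(A'')\le\e/\Lambda .
\]
\end{lemma}
\begin{proof}
Put $W=3\Lambda^2/\e$ and $\kappa=\e^2/(8M_0)$, and run Hedge with the elements as experts. Given $\pi^t$, let $Z^t=\{i:\pi^t_i>\kappa c_i\}$, so that $c(Z^t)\le1/\kappa$. Order the other elements by decreasing $\pi^t_i/c_i$, and let $d^t_i$ be the marginal of $i$ with respect to its predecessors. Put $\ell^t_i=\max\{d^t_i/c_i,-W\}$ outside $Z^t$, and $\ell^t_i=0$ on $Z^t$. Every prefix sum of $d^t$ is at least $-M_0$, so summation by parts gives
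\[
\langle\pi^t,\ell^t\rangle\ge\sum_{i\notin Z^t}\frac{\pi^t_i}{c_i}\,d^t_i\ge-\kappa M_0=-\e^2/8 .
\]
We feed Hedge estimates of $\ell^t$ with error at most $\e^2/8$. After $O_\e(\log n)$ rounds, the average of $\ell^t_i$ is at least $-\e^2/2$ for every $i$. Hence some $t$ has $\sum_{i\in A}c_i\ell^t_i\ge-\e^2$. Guess it and put $Z=Z^t$.

Let $A''=\{i\in A\setminus Z:d^t_i<-Wc_i\}$, and let $A'$ be the rest of $A\setminus Z$. By submodularity,
\[
2\Lambda\ \ge\ g(A')-g(\emptyset)\ \ge\ \sum_{i\in A'}d^t_i\ \ge\ Wc(A'')-\e^2 ,
\]
which gives both assertions.
\end{proof}

\subsection{Profiles: Certifying a good solution}\label{sec:profiles}

Fix $m$ and put $\rho_j=j/(m+1)$ for $1\le j\le m$. Think of $m$ classes, where a $\rho_j$ fraction of class $j$ is optimal. A point $x=(a,b)\in[0,1]^{2m}$ takes a fraction $a_j$ of the optimal part of class $j$ and a fraction $b_j$ of the rest. It is \emph{diagonal} if $a=b=\theta$, and we then write it as $\theta$. Let $x^*=(\one,0)$.

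A further variable $s$ measures how many blocks are taken. The function $P(x,s)$ is the resulting value, and $Q(x,s)$ is the value after adding the optimal elements outside the classes.

\begin{definition}
Let $L$ be a positive integer. An \emph{$(L,M,\eta)$-profile} is a pair of continuous functions $P,Q:[0,1]^{2m}\times[0,L]\to\mathbb R_{\ge0}$, smooth in $x$ and affine in $s$ between consecutive multiples of $\e$, with the following properties. Here $D=Q-P$, and $\partial_s$ is the right derivative, taken for $s<L$.
\begin{enumerate}
\item[(P1)] $P$, $Q$ and their first and second partial derivatives in $x$ have absolute value at most $M$. The second partial derivatives in $x$ are non-positive.
\item[(P2)] $\partial_sP$ and $\partial_sQ$ are non-negative. They and $D$ are non-increasing in all variables.
\item[(P3)] $\partial_sP\ge D$ whenever $x$ is diagonal.
\item[(P4)] $|(1-\rho_j)\partial_{a_j}P-\rho_j\partial_{b_j}P|\le\eta$ for all $j$ whenever $x$ is diagonal.
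\end{enumerate}
The profile is \emph{$N$-screened} if $0\le D\le N$ and the first partial derivatives of $D$ in $x$ have absolute value at most $N$.
\end{definition}

Consider rationals $\beta\ge\e$ and $w_1,\dots,w_m>0$ with $B^*=\beta+\sum_j\rho_jw_j\le2$. We call $(\theta,s)$ \emph{admissible} if $\beta s+\sum_jw_j\theta_j\le B^*$. This implies $s\le2/\e$. The next two lemmas hold for every such choice of $\beta$ and $w$.

\begin{lemma}\label{lem:fourninths}
Every $(2,M,\e/m)$-profile has an admissible point with $P(\theta,s)\ge\frac49Q(x^*,0)-\e$.
\end{lemma}
\begin{proof}
Take $s=1$ and $\theta_j=\rho_j/(1+\rho_j)$, which is admissible. Let $G=P(\cdot,1)$. By (P2) and (P3),
\[
Q(x^*,0)\le G(x^*)+D(x^*,1)\le G(x^*)+D(0,1)\le G(x^*)+\partial_sP(0,1)\le G(x^*)+G(0).
\]
Start three points at $X=0$, $Z=x^*$ and $Y=\one$. Treat the classes in non-decreasing order of $\mu_j=\rho_j(1-\rho_j)$. For class $j$, move its two coordinates in all three points linearly to $(\theta_j,\theta_j)$ in unit time. Throughout, $X\le Z\le Y$, and $X$ and $Y$ are diagonal. With $g=(\partial_{a_j}+\partial_{b_j})G$, properties (P1) and (P4) give
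\begin{align*}
\tfrac{d}{dt}G(Z)&\ge-(1-\theta_j)\,\partial_{a_j}G(X)+\theta_j\,\partial_{b_j}G(Y)\\
&\ge-(1-\theta_j)\rho_j\,g(X)+\theta_j(1-\rho_j)\,g(Y)-\e/m
=-\tfrac d{dt}G(X)-\mu_j\tfrac d{dt}G(Y)-\e/m .
\end{align*}
The $\mu_j$ are non-decreasing and at most $1/4$, and $G\ge0$. By summation by parts, the terms $\mu_j\frac d{dt}G(Y)$ integrate to at most $G(\theta)/4$ over all classes. Hence $\frac94G(\theta)\ge G(x^*)+G(0)-\e$.
\end{proof}

The next lemma replaces this calculation by an arbitrary sequential algorithm. It is proved in Appendix~\ref{app}.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
For all $\e,m,N$ there is an integer $L\ge2/\e$ such that, for every $M$, some $\eta>0$ has the following property. Every $N$-screened $(L,M,\eta)$-profile has an admissible point with
\[
P(\theta,s)\ge\alpha^*Q(x^*,0)-O(\e).
\]
The same holds for profiles that are not screened, with $\alpha_\lambda$ in place of $\alpha^*$ and with $L$ depending on $\lambda$ and $\e$.
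\end{lemma}

\subsection{\stage: Building a profile}\label{sec:stage}

Fix a target $\alpha\in\{4/9,\alpha_\lambda,\alpha^*\}$. The routine \stage receives a set $U\subseteq\N$, a kernel $K\subseteq U$ and a constant $C\ge\max\{1,c(K)\}$. All its vectors are supported on $U$. Write $o=\one_{O\cap K}$ and $O'=(O\cap U)\setminus K$. We guess $\beta_K$ and $\beta$, the least positive multiples of $\e$ that are at least $c(o)$ and $c(O')$, respectively.

\paragraph{Parameters.}
We choose constants in the following order. First, $m=\lceil\Lambda C/\e\rceil$ and $N=3\Lambda m$. Next, $L$ comes from Lemma~\ref{lem:fourninths} or~\ref{lem:transfer}, according to $\alpha$. Put
\[
k_0=L/\e,\qquad M_0=2(C+3L+4),\qquad M_1=M_0/\e,\qquad M=m(\Lambda C+M_1),
\]
and take $\eta$ from the same lemma. Let $\Theta\subseteq[0,1]^m$ be a uniform grid, containing the corners, of mesh at most $\min\{\eta,\e^3\}/(10mM)$. Put $h=\e/(1-\e)$ and $\sigma=h\beta$. Choose $\delta\le\e$ and $\gamma\le\e/(k_0+1)$ so that the two error terms in Lemma~\ref{lem:block} add up to at most $\e^3$. Finally, $T$ is a sufficiently large constant.

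We smooth $F$ along the kernel by setting $\bar F(v)=\E_\xi F(v+\xi\one_K)$, with $\xi$ uniform in $[0,1/m]$. Let $\hat x=(1-2\e)\one_K$. Apart from the queries of \screen, every argument of $F$ below lies in $[0,1-\e]^U$ and costs at most $C+3L+3$. By Lemmas~\ref{lem:lipschitz}(a) and~\ref{lem:basic}(i), such points satisfy
\begin{equation}\label{eq:bounds}
F\le M_0\qquad\text{and}\qquad\sum_{i\in U}(\partial_iF)_-\le M_1 .
\end{equation}
Let $q$ be an average of gradients at such points. To \emph{mark $q$ at level $\tau$} means to use estimates to select all $i$ with $q_i<-2\tau c_i$, and only elements with $q_i<-\tau c_i$. The marked elements cost at most $M_1/\tau$ in total.

\paragraph{The routine.}
We maintain a predictor $p$ for $o$ in the convex set $\mathcal P=\{p\in[0,1]^K:c(p)\le\beta_K\}$, starting with $p=0$.
\begin{enumerate}
\item \emph{Classes.} Partition $K$ into $K_1,\dots,K_m$ so that $(j-1)/m\le p_i\le j/m$ on $K_j$. Put $X(\theta)=(1-3\e)\sum_j\theta_j\one_{K_j}$.

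\item \emph{Blocks.} We build vectors $y_1,\dots,y_T$, of which the first $k_0$ are zero. Their \emph{windows} are $Y_{t,k}=y_{t-1}+\dots+y_{t-k}$, with indices modulo $T$. Run Hedge on the experts $(\theta,k)\in\Theta\times\{0,\dots,k_0-1\}$. For $t=k_0+1,\dots,T$, let
\[
G^t_{\theta,k}(y)=\bar F(X(\theta)+Y_{t,k}+y).
\]
Obtain $y_t$ from \block, applied to $\sum_{\theta,k}\pi^t_{\theta,k}G^t_{\theta,k}$ and $A=O'$. Thus $c(y_t)\le(1+2\e)h\beta\le3\e$.

Mark $\nabla F(\hat x+Y_{t,k_0}+y_t)$ at level $\e^2$. Let $Z_t$ consist of the elements $i\in U\setminus K$ that are marked or have $(y_t)_i=\gamma$. Guess the numbers
\[
\ell^t_{\theta,k}=G^t_{\theta,k}(y_t)-G^t_{\theta,k}(0)-h\sum_{i\in O'\setminus Z_t}\partial_iG^t_{\theta,k}(y_t)
\]
to within $\e^3$, and feed them to Hedge. Their absolute values are at most $M_0+M_1+2\Lambda$, so this guess has constantly many options.

\item \emph{Calibration.} Let $\E_t$ denote the average over $1\le t\le T$. Mark $\E_t\nabla F(\hat x+Y_{t,k_0})$ at level $\Lambda'=\Lambda M_1/\e^2$, and let $S$ be the set of marked elements of $K$. Put $g^{\theta,k}=\E_t\nabla\bar F(X(\theta)+Y_{t,k})$. Guess whether
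\begin{equation}\label{eq:test}
\Big|\sum_{i\in K_j\setminus S}g^{\theta,k}_i(o_i-p_i)\Big|\le\eta/2\qquad\text{for all }j\le m,\ \theta\in\Theta,\ 0\le k\le k_0 .
\end{equation}
If not, update $p$ as in Claim~\ref{cl:calibrate} and return to Step 1.

\item \emph{Screening.} Let $Z=\bigcup_tZ_t$ and $O''=O'\setminus Z$. Only when the target is $\alpha^*$, apply \screen on $U\setminus K$ to $A=O''$ and the function $R\mapsto\E_tF(\hat x+Y_{t,k_0}+(1-3\e)\one_R)$. In that case add its output to $Z$, and replace $O''$ by the set $A'$ of Lemma~\ref{lem:screen}. The set $O''$ is used only in the analysis.

\item \emph{Output.} Guess $\theta\in\Theta$, $t\le T$ and $k\le k_0$. Return $S$, $Z$ and $x_{\rm out}=X(\theta)+Y_{t,k}$.
\end{enumerate}

\begin{lemma}\label{lem:stage}
With correct guesses, \stage makes constantly many calls to \reweight. Moreover, $c(S)\le\e^2/\Lambda$, the cost $c(Z)$ is bounded by a constant, and
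\[
c(x_{\rm out})\le1+O(\e),\qquad F(x_{\rm out})\ge\alpha F(v)-O(\e),
\]
for some $v\in[0,1]^U$ that is within $4\e$ of $\one_O$ in every coordinate of $U\setminus(S\cup Z)$.
\end{lemma}
\begin{proof}
The marking bound gives $c(S)\le\e^2/\Lambda$ and $c(Z)\le T(3\e/\gamma+M_1/\e^2)+8M_0/\e^2$. We next bound the number of repetitions.

\begin{claim}\label{cl:calibrate}
The predictor can be updated so that \eqref{eq:test} fails only constantly many times.
\end{claim}
\begin{proof}
Use the inner product $\langle u,u'\rangle_c=\sum_{i\in K}c_iu_iu'_i$. On $K\setminus S$ we have $-2\Lambda'c_i\le g^{\theta,k}_i\le\Lambda c_i$. When \eqref{eq:test} fails, guess a violating triple and the sign of the sum. Let $d_i$ be that sign times an estimate of $g^{\theta,k}_i/c_i$ on $K_j\setminus S$, and zero elsewhere. For sufficiently accurate estimates, $\langle d,o-p\rangle_c\ge\eta/4$ and $|d_i|\le3\Lambda'$.

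Replace $p$ by the projection of $p+\kappa d$ onto $\mathcal P$, where $\kappa=\eta/(36\Lambda'^2C)$. Since $o\in\mathcal P$, the quantity $\|p-o\|_c^2$ drops by at least $\kappa\eta/2-9\kappa^2\Lambda'^2C=\kappa\eta/4$. Initially it is at most $C$.
\end{proof}

Consider the last repetition. For $i\in K_j$, put
\[
\phi_i=\rho_j+\tfrac m{m+1}(o_i-p_i)\quad\text{if }i\notin S,\qquad\qquad\phi_i=\rho_j\quad\text{if }i\in S .
\]
Outside $S$ we have $0\le\phi_i-\frac m{m+1}o_i\le\frac1{m+1}$, so $\phi\in[0,1]^K$. Extend $X$ from the diagonal by setting $X(a,b)_i=(1-3\e)(\phi_ia_j+(1-\phi_i)b_j)$ for $i\in K_j$. For $0\le k\le k_0$, let
\[
P_k(x)=\E_t\bar F(X(x)+Y_{t,k}),\qquad Q_k(x)=\E_t\bar F\big(X(x)+Y_{t,k}+(1-3\e)\one_{O''}\big).
\]
Define $P(x,k\e)=P_k(x)+15\e^3k$ and $Q(x,k\e)=Q_k(x)+15\e^3k+\e^2$, and interpolate linearly in $s$.

\begin{claim}\label{cl:profile}
The pair $(P,Q)$ is an $(L,M,\eta)$-profile. It is $N$-screened if \screen was used.
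\end{claim}
\begin{proof}
For any smooth non-increasing function $\psi$, integration over $\xi$ gives
\begin{equation}\label{eq:smooth}
\sum_{i\in K}\big|\E_\xi\,\partial_i\psi(v+\xi\one_K)\big|=m\big(\psi(v)-\psi(v+\one_K/m)\big).
\end{equation}

\emph{(P1).} Each coordinate of $x$ enters each coordinate of the linear map $X$ with a coefficient in $[0,1]$. This gives the signs of the second derivatives. By \eqref{eq:bounds}, the values are at most $M_0+L+1\le M$, and the first derivatives are bounded by $\Lambda C+M_1$. For the second derivatives, apply \eqref{eq:smooth} to $\psi=\sum_{i\in K}\partial_iF$, which takes values in $[-M_1,\Lambda C]$.

\emph{(P2).} Since $Y_{t+1,k+1}=Y_{t,k}+y_t$ and the indices are cyclic,
\begin{equation}\label{eq:window}
P_{k+1}(x)-P_k(x)=\E_t\big[\bar F(X(x)+Y_{t,k}+y_t)-\bar F(X(x)+Y_{t,k})\big].
\end{equation}
By diminishing returns, this is non-increasing in $x$ and $k$. It is at least $-\gamma M_1\ge-\e^3$. The same holds for $Q_{k+1}-Q_k$. The difference $Q_k-P_k$ is also non-increasing in $x$ and $k$.

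\emph{(P3).} Lemma~\ref{lem:block} gives $\langle\pi^t,\ell^t\rangle\ge-\e^3$. For large $T$, Lemma~\ref{lem:hedge} then shows that the average of $\ell^t_{\theta,k}$ over $t>k_0$ is at least $-4\e^3$ for every expert. Fix an expert $(\theta,k)$. The difference $Q_{k+1}(\theta)-P_{k+1}(\theta)$ is the average over $t$ of the gain in $\bar F$ from adding $(1-3\e)\one_{O''}$ to $X(\theta)+Y_{t,k}+y_t$.

For $t\le k_0$ this gain is at most $2\Lambda$. For $t>k_0$, every $i\in O'\setminus Z_t$ is unmarked, so $\partial_iG^t_{\theta,k}(y_t)\ge-2\e^2c_i$. The gain is therefore at most
\[
(1-3\e)\sum_{i\in O''}\partial_iG^t_{\theta,k}(y_t)\le\sum_{i\in O'\setminus Z_t}\partial_iG^t_{\theta,k}(y_t)+4\e^2 .
\]
Taking $T\ge\Lambda k_0/\e^2$ and using \eqref{eq:window}, we get $P_{k+1}-P_k\ge h(Q_{k+1}-P_{k+1})-11\e^3$ on $\Theta$. By the choice of mesh, this holds on the whole diagonal with error $12\e^3$.

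Write $s=k\e$ and $\Delta=P(\theta,s+\e)-P(\theta,s)$. The terms added in the definition of $P$ and $Q$ give $\Delta\ge hD(\theta,s+\e)$. Since $h=\e/(1-\e)$, this rearranges to
\[
\Delta/\e\ \ge\ Q(\theta,s+\e)-P(\theta,s)\ \ge\ D(\theta,s).
\]
As $D$ is non-increasing, (P3) follows on $[s,s+\e)$.

\emph{(P4).} At $(\theta,k\e)$, the expression $(1-\rho_j)\partial_{a_j}P-\rho_j\partial_{b_j}P$ equals
\[
(1-3\e)\sum_{i\in K_j}g^{\theta,k}_i(\phi_i-\rho_j)=(1-3\e)\frac m{m+1}\sum_{i\in K_j\setminus S}g^{\theta,k}_i(o_i-p_i).
\]
By \eqref{eq:test}, its absolute value is at most $\eta/2$ on $\Theta$. By (P1), it is at most $\eta$ on the whole diagonal.

\emph{Screening.} For $0\le v\le\hat x$, let $\psi(v)=\E_t[F(v+Y_{t,k}+(1-3\e)\one_{O''})-F(v+Y_{t,k})]$. This is non-increasing in $v$ and $k$, so by Lemma~\ref{lem:screen} it lies in $[-\e^2,2\Lambda]$. We have $D(x,k\e)=\e^2+\E_\xi\psi(X(x)+\xi\one_K)$. Hence $0\le D\le N$, and \eqref{eq:smooth} bounds the derivatives of $D$ by $N$.
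\end{proof}

Choose rationals $w_j>c(K_j)$ with $\sum_jw_j\le c(K)+\e$. Since $\rho_j\le p_i+1/m$ on $K_j$,
\[
B^*=\beta+\sum_j\rho_jw_j\le\beta+\beta_K+2\e\le1+6\e .
\]
Lemma~\ref{lem:fourninths} or~\ref{lem:transfer} gives an admissible point with $P(\theta,s)\ge\alpha Q(x^*,0)-O(\e)$. Round $\theta$ down to $\theta'\in\Theta$, and let $k=\lceil s/\e\rceil\le2/\e^2$. Then $P_k(\theta')\ge P(\theta,s)-O(\e)$. Also $F\ge\bar F-\Lambda C/m\ge\bar F-\e$. So for some $t$, the vector $x_{\rm out}=X(\theta')+Y_{t,k}$ has value at least $\alpha Q(x^*,0)-O(\e)$. Its cost is at most
\[
\sum_jw_j\theta_j+(s/\e+1)(1+2\e)h\beta\le1+O(\e).
\]
Finally, $Q(x^*,0)\ge F\big((1-3\e)(\phi+\one_{O''})+\xi\one_K\big)$ for some $\xi\in[0,1/m]$. Obtain $v$ from this vector by raising the coordinates in $O'\setminus(Z\cup O'')$ to $1$. These elements cost at most $\e/\Lambda$, so $F$ rises by at most $\e$. The vector $v$ is as required.
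\end{proof}

\subsection{\main: The full algorithm}\label{sec:alg}

A stage competes with a vector that is close to $\one_O$ except on $S\cup Z$. We move $Z$ into the kernel and discard $S$, so that no element is an exception more than twice.

\begin{algorithm}[ht]
\caption{\main}
\begin{algorithmic}[1]
\STATE Normalize the instance and apply Lemma~\ref{lem:lipschitz}
\STATE $U\gets\N$, $K\gets\emptyset$, $C\gets1$
\FOR{$r=1,\dots,1/\e$}
\STATE $(S^r,Z^r,x^r)\gets\stage(U,K,C)$
\STATE $U\gets U\setminus S^r$, $K\gets(K\setminus S^r)\cup Z^r$
\STATE Increase $C$ by the bound on $c(Z^r)$ from Lemma~\ref{lem:stage}
\ENDFOR
\STATE Round each $x^r$ by Lemma~\ref{lem:lipschitz}(c) and \textbf{return} the best set
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For maximizing a non-negative submodular function under a knapsack constraint, \main with target $\alpha^*$ has guarantee $\alpha^*-O(\e)$. It uses $O_\e(\log n)$ adaptive rounds, and $O_\e(n^{1/\e+O(1)})$ queries and time.
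\end{theorem}

\begin{theorem}\label{thm:fast}
With target $4/9$, \main has guarantee $4/9-O(\e)$ and uses $O_\e(\log n/\log\log n)$ adaptive rounds. With target $\alpha_\lambda$, it has guarantee $\alpha_\lambda-O(\e)$ and uses $O_{\e,\lambda}(\log n/\log\log n)$ rounds. For fixed $\lambda$, the queries and time are as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fast}]
There are $1/\e$ stages, so $C$ remains a constant. A branch therefore makes constantly many calls to \reweight, and has constantly many other rounds outside \screen. It calls \screen once per stage for target $\alpha^*$, and never otherwise. Apart from $H$, it makes constantly many guesses, each with $O_\e(\log n)$ options. This gives the resource bounds.

Let $v^r$ be the vector of Lemma~\ref{lem:stage} for stage $r$. Extend it to $\tilde v^r$ by copying $\one_O$ on the elements discarded earlier. These cost at most $\e/\Lambda$ in total, so $F(v^r)\ge F(\tilde v^r)-\e$.

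Every element belongs to at most one $Z^r$ and at most one $S^r$. Choose $r$ uniformly, and include each element $i$ in a random set independently with probability $\tilde v^r_i$. This set disagrees with $O$ on any given element with probability at most $4\e+2\e$. By Lemma~\ref{lem:basic}(ii), the average of $F(\tilde v^r)$ is at least $(1-12\e)F(\one_O)$. Hence some $r$ has $F(x^r)\ge\alpha\,\OPT-O(\e)$ and $c(x^r)\le1+O(\e)$. Lemma~\ref{lem:lipschitz}(c) and $\OPT\ge1/2$ complete the proof.
\end{proof}

The algorithm never uses the numerical value of its target. The guarantee in Theorem~\ref{thm:main} is optimal because cardinality constraints are knapsack constraints. The adaptivity in Theorem~\ref{thm:fast} is optimal because any constant guarantee needs $\Omega(\log n/\log\log n)$ rounds, even for monotone objectives and a cardinality constraint \citep{BS18}.

\section{Variants and Implications}

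The two results of this section need only reweighting, and their round bounds are polynomial in $1/\e$.

\subsection{Monotone Submodular Functions}

\begin{theorem}\label{thm:monotone}
For monotone submodular maximization under a knapsack constraint, the guarantee $1-1/e-O(\e)$ is achievable with $O(\e^{-5}\log n/\log\log n)$ adaptive rounds and $O_\e(n^{1/\e+O(1)})$ queries.
\end{theorem}
\begin{proof}
Normalize the instance and start at $x=0$. For $\tau=1,1-\e,\dots,0$, and as long as $c(x)<1$, update $x$ by \reweight$(F,x,\tau;1,1,\e^2)$. If the call is not full, Lemmas~\ref{lem:reweight}(c) and~\ref{lem:basic}(ii) give an index $j$ with $f(O^*\setminus V^j)\ge(1-\e^2)\OPT$. Guess it and replace $x$ by $x\vee u^j$. By monotonicity and concavity,
\[
f(O^*\setminus V^j)\le F(u^j)+\sum_{i\in O^*\setminus V^j}(1-u^j_i)\,\partial_iF(u^j)\le F(x)+(\tau+\e^2)(1+\e).
\]
So $F(x)\ge\OPT-\tau-2\e$ after this replacement.

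Let $\Delta=(\OPT-3\e-F(x))_+$, which never increases. We have shown that $\Delta\le\tau$ at the start of the call with threshold $\tau$. If that call adds cost $q$, then $\Delta$ drops to at most $(\Delta-\tau q)_+\le e^{-q}\Delta$.

If the process ends with $c(x)<1$, the call with $\tau=0$ was not full, so $\Delta=0$. Otherwise the calls added cost at least $1-2\e$, because the replacements add at most $(1/\e+1)\e^2$. In both cases $F(x)\ge(1-1/e)\OPT-O(\e)$ and $c(x)\le1+\e^2$. Round by \eqref{eq:round}.
\end{proof}

\subsection{A Combinatorial Algorithm}

A discrete version of \reweight needs only $n+1$ queries per round. We combine it with the subsampling used by \citet{AFLLMR21}. This gives, for knapsack constraints, the ratio that they obtain for cardinality constraints.

\begin{theorem}\label{thm:comb}
For $n\ge n_0(\e)$, a combinatorial algorithm for non-monotone submodular maximization under a knapsack constraint has guarantee $3-2\sqrt2-O(\e)$. It uses $O\big(\frac{\log n}{\e\log\log n}\big)$ adaptive rounds and $O\big(\frac{n^2\log^2n}{\e^3\log\log n}\log\frac1\e\big)$ queries.
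\end{theorem}
\begin{proof}
We start from the original instance and keep $\emptyset$ as a candidate. Guess the element $i^*\in O^*$ of largest singleton value. Delete $i^*$, the elements of larger singleton value, and those that do not fit together with $i^*$. Rescale the remaining budget to $1$, and raise all costs to at least $\e/n$. Let $g=f(\{i^*\}\cup\cdot)$ and $O=O^*\setminus\{i^*\}$. Then $c(O)\le1+\e$, and all marginals of $g$ are at most $g(\emptyset)$.

Put $p=\sqrt2-1$, $\alpha=3-2\sqrt2$ and $r=\lceil3\ln n/(\e\ln\ln n)\rceil$. Guess $\tau\in[(1-\e)\alpha\OPT,\alpha\OPT]$ among $O(\e^{-1}\log n)$ values. We make $\lceil\e^{-1}\ln\e^{-1}\rceil$ independent runs in parallel. A run samples a set $H$ that contains each element independently with probability $p$. It starts with $S=\emptyset$ and unit weights, and does the following for $j=1,\dots,r$.
\begin{enumerate}
\item Put each $i\in H\setminus S$ into $R^j$ independently with probability $q_i=\min\{1,\e^2w_i/(c_iw(\N))\}$. Let $X^j=S\cup R^j$.
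\item In one round, find $V^j=\{i\in H\setminus S:g(i\,|\,X^j\setminus\{i\})\ge\tau c_i\}$. Multiply the weights in $V^j\setminus R^j$ by $\sqrt{\ln n}$.
\item Add the elements of $V^j\cap R^j$ to $S$ one at a time. As soon as $c(S)\ge1-\e$, call the run \emph{full} and return $S$ without its last element.
\end{enumerate}
Let $J$ be uniform in $\{1,\dots,r\}$. Put $X=X^J$ if the run is not full and $c(R^J)\le\e$, and $X=\emptyset$ otherwise. A run that is not full returns $X$. Every output is feasible together with $i^*$, and the resource bounds follow by counting the guesses, runs and rounds.

Each element added to $S$ has density at least $\tau$, and the last one contributes at most $g(\emptyset)$. So a full run returns value at least $(1-\e)\tau$. If $\Pr[\text{full}]\ge\e$, some run is full with probability at least $1-\e$, and we are done. Assume that $\Pr[\text{full}]<\e$.

Condition on $H$. Given the past, the events $i\in V^j$ and $i\in R^j$ are independent, and $q_i<1$ for $i\in V^j\setminus R^j$. With the weights at the start of iteration $j$, this gives
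\[
\E\big[w(V^j\setminus R^j)/w(\N)\big]\le\e^{-2}\,\E\,c(V^j\cap R^j).
\]
Over the executed iterations, $\sum_jc(V^j\cap R^j)\le1+\max_jc(R^j)$. Since $c_i\le1$ and the conditional mean of $c(R^j)$ is at most $\e^2$, we have $\E\exp(c(R^j))\le e$. Hence $\E\max_jc(R^j)\le1+\ln r$. As in Lemma~\ref{lem:reweight}(c), the expected number of iterations with $i\in V^j\setminus R^j$ is at most
\[
\frac{2}{\ln\ln n}\Big(\ln n+\e^{-2}(2+\ln r)\sqrt{\ln n}\Big)\le\e r .
\]
Call $i\in H$ \emph{bad} if $i\notin X$ and $g(i\,|\,X)\ge\tau c_i$. By this bound and Markov's inequality for $c(R^J)$, each $i\in H$ is bad with probability at most $\Pr[\text{full}\mid H]+2\e$.

Fix an order of $O\cap H$, and let $m_i$ be the positive part of the marginal of $i$ with respect to its predecessors. The elements with $m_i>0$ form a subset of $O$ of value at least $\sum_im_i$, so $\sum_im_i\le\OPT$. By submodularity,
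\[
g(X\cup(O\cap H))\le g(X)+\tau c(O\cap H)+\sum_{i\in O\cap H\text{ bad}}m_i .
\]
Apply Lemma~\ref{lem:basic}(ii), first conditionally on $O\cap H$ and then to $O\cap H$. The left side has expectation at least $p(1-p)\OPT$. Therefore $\E g(X)\ge(p(1-p)-p\alpha-O(\e))\OPT=(\alpha-O(\e))\OPT$.
\end{proof}

\section{Conclusions}

Under a knapsack constraint, logarithmically many rounds are as powerful as full adaptivity, up to an arbitrarily small constant loss. The adaptive complexity of constant-factor approximation is $\Theta(\log n/\log\log n)$. For monotone objectives one algorithm is optimal in both respects. For general objectives this remains open. It would follow from a faster \screen, or from the equality $\sup_\lambda\alpha_\lambda=\alpha^*$, which says that queries far above the budget do not help.

\appendix
\section{Proof of the Transfer Lemma}\label{app}

We turn a profile into a cardinality instance with a hidden solution. A new variable $z\in[0,1]$ interpolates between $P$ and $Q$. For $v=(x,s,z)$, define
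\[
\bar x_j=\rho_ja_j+(1-\rho_j)b_j,\qquad\bar v=(\bar x,\,s+z,\,0),
\]
where $\bar x$ is viewed as a diagonal point. Let $\Omega_\ell$ be the set of all $v$ with $s\ge0$ and $s+z\le\ell$.

A function is \emph{DR} if its increments in each coordinate direction are non-increasing in all variables. For a smooth function, this says that all second partial derivatives are non-positive. The property is preserved under composition with a linear map that has non-negative coefficients.

\subsection{Making the symmetry exact}

The third and fourth steps of the next proof follow \citet{Vondrak13}. The second step is needed because (P3) is only an inequality.

\begin{lemma}\label{lem:hide}
For all $\e,m,M$ and $L\ge2$ there are $\eta,\delta>0$ such that every $(L,M,\eta)$-profile admits a smooth non-negative DR function $\Psi$ on $\Omega_{L-1}$ with the following properties.
\begin{enumerate}
\item[(a)] $\Psi$ and its first partial derivatives in $x$ are within $\e$ of those of $P+zD$.
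\item[(b)] $\partial_s\Psi\ge0$. If $D\ge0$, then also $\partial_z\Psi\ge0$.
\item[(c)] $\Psi(v)=\Psi(\bar v)$ whenever $\|v-\bar v\|_2\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose small numbers $\kappa_1,\kappa_2,\kappa_3$ in this order. In this proof, the factor hidden in $O(\kappa_i)$ may depend on $\e,m,L,M$ and the earlier $\kappa$'s.

\emph{Smoothing in $s$.} Replace $P$ and $Q$ by their averages over $[s,s+\kappa_1]$ against a smooth density, and add $\kappa_1s$ to both. Their values and $x$-gradients change by $O(\kappa_1)$. Properties (P2), (P4) and the signs in (P1) persist, and now $\partial_sP-D\ge\kappa_1$ on the diagonal. The functions $P$, $\partial_sP$ and $D$ have $C^2$ norms bounded in terms of $\e,m,L,M,\kappa_1$. The function $P+zD=(1-z)P+zQ$ is DR.

\emph{Equalizing $s$ and $z$.} Take a smooth $\zeta\ge0$ with $0\le\zeta'\le1$ and $\zeta(t)=t$ for $t\ge\kappa_1$. Put
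\[
E=\zeta(\partial_sP-D),\qquad\omega(z)=\kappa_2(1-e^{-z/\kappa_2}),\qquad\Psi_1=P+zD+\omega(z)E .
\]
We have $\nabla(D+E)=(1-\zeta')\nabla D+\zeta'\nabla\partial_sP\le0$. So $\partial_z\Psi_1=(1-\omega')D+\omega'(D+E)$ is non-increasing in $(x,s)$. It is also non-increasing in $z$, and at least $D$, because $E\ge0$. The remaining second partial derivatives of $\Psi_1$ are at most $O(\kappa_2)$, and $\partial_s\Psi_1\ge-O(\kappa_2)$. When $x$ is diagonal and $z=0$, we have $\partial_z\Psi_1=\partial_s\Psi_1=\partial_sP$.

\emph{Gluing.} The function $\Gamma(v)=\Psi_1(\bar v)=P(\bar x,s+z)$ is non-negative and DR. Let $H=\Psi_1-\Gamma$. At $\bar v$, the function $H$ and its derivatives in $s$ and $z$ vanish. Its derivatives in $a_j$ and $b_j$ are $\pm((1-\rho_j)\partial_{a_j}P-\rho_j\partial_{b_j}P)$. With $r=\|v-\bar v\|_2$, Taylor's theorem and (P4) give
\[
|H(v)|=O(\eta r+r^2),\qquad\|\nabla H(v)\|=O(\eta+r),
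\]
where the hidden factors do not depend on $\kappa_3$ or $\eta$.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\chi=\chi_0(\kappa_3\ln(\kappa_3/r))$ and $\eta=\delta=\kappa_3e^{-1/\kappa_3}$. Then $\chi=1$ for $r\le\delta$, and $\chi=0$ for $r\ge\kappa_3$. In between, $\eta\le r$, $\|\nabla\chi\|=O(\kappa_3/r)$ and $\|\nabla^2\chi\|=O(\kappa_3/r^2)$.

Let $\Psi_2=(1-\chi)\Psi_1+\chi\Gamma=\Psi_1-\chi H$. It is non-negative and satisfies (c). Its value and gradient are within $O(\kappa_3)$ of those of $\Psi_1$. Its Hessian is
\[
(1-\chi)\nabla^2\Psi_1+\chi\nabla^2\Gamma-\big(\nabla\chi\,\nabla H^{\top}+\nabla H\,\nabla\chi^{\top}+H\nabla^2\chi\big),
\]
whose entries are at most $O(\kappa_2)+O(\kappa_3)$.

\emph{Correcting the signs.} Put $\nu=s+z+\sum_j\bar x_j\le m+L$ and $J=\nu\,(3(m+L)-\nu)$. Then $J\ge0$, $J(v)=J(\bar v)$ and $\partial_sJ=\partial_zJ\ge1$. All second partial derivatives of $J$ are at most $-2/(m+1)^2$. For sufficiently small $\kappa_1$, then $\kappa_2$, then $\kappa_3$, the function $\Psi=\Psi_2+\kappa_1J$ has all the required properties.
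\end{proof}

\subsection{Extending a screened profile}

Let $R(x)=1+(m+1)\sum_j(1-\bar x_j)$. This affine function satisfies $1\le R\le(m+1)^2$, and all its partial derivatives are at most $-1$. So if a function $\psi$ and its partial derivatives in $x$ are bounded by $N$ in absolute value, then $NR-\psi$ is non-negative and non-increasing in $x$. Adding a multiple of $R$ does not affect (P4).

\begin{lemma}\label{lem:extend}
For all $\e,m,N$ there is an $L\ge2/\e$ with the following property. From any $N$-screened $(L,M,\eta)$-profile one can construct functions $P',Q'$, defined for all $s\ge0$, that form an $(L',M',\eta)$-profile for every $L'$. Here $M'$ depends only on $\e,m,N,M$. Moreover $Q'\ge P'$, and for $s\le2/\e$ the functions $P',Q'$ are within $4\e$ of $P,Q$.
\end{lemma}
\begin{proof}
Take an integer $\ell\ge N(m+1)^2/\e^2$ and an even integer $L\ge\max\{4/\e,\,2\ell N/\e^2\}$. For each integer $k\in[L/2,L)$, we freeze the profile at $s=k$ and then let $D$ fade out:
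\[
P^{(k)}=P(x,s\wedge k)+\frac{s\wedge(k+\ell)}{\ell}\,NR(x),\qquad
D^{(k)}=\min\Big\{1,\frac{(k+\ell-s)_+}{\ell}\Big\}\,D(x,s\wedge k).
\]
Put $Q^{(k)}=P^{(k)}+D^{(k)}$. For fixed $s$, it is a convex combination of $P(\cdot,s\wedge k)$ and $Q(\cdot,s\wedge k)$, plus a bounded multiple of $R$. So (P1) holds with a bound that depends only on $\e,m,N,M$, and (P4) is inherited.

The function $D^{(k)}$ is non-negative and non-increasing. On $[0,k)$, $[k,k+\ell)$ and $[k+\ell,\infty)$, the slopes in $s$ are
\[
\partial_sP+\frac{NR}\ell,\quad\frac{NR}\ell,\quad0\quad\text{for }P^{(k)},\qquad\qquad
\partial_sQ+\frac{NR}\ell,\quad\frac{NR-D(x,k)}\ell,\quad0\quad\text{for }Q^{(k)}.
\]
They are non-negative and non-increasing in $(x,s)$, which gives (P2). Property (P3) holds for $s\notin[k,k+\ell)$, and fails by at most $N$ on that interval.

Average over the $L/2$ values of $k$. Each $s$ lies in at most $\ell$ of the intervals. So (P3) now fails by at most $2\ell N/L\le\e^2$, and only for $s<L+\ell$. Adding $\e^2(s\wedge(L+\ell))$ to both averages restores it and defines $P'$ and $Q'$. For $s\le2/\e$, each function has changed by at most $2\e^2s\le4\e$.
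\end{proof}

\subsection{The hard instance}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We first construct a bounded non-negative DR function $\hat\Psi$, defined for all $s\ge0$, and numbers $L^*\ge2/\e$ and $\delta>0$, such that:
\begin{enumerate}
\item[(A)] $|\hat\Psi-(P+zD)|=O(\e)$ when $s+z\le2/\e$.
\item[(B)] $\hat\Psi(v)=\hat\Psi(\bar v)$ when $s+z\le L^*$ and $\|v-\bar v\|_2\le\delta$.
\item[(C)] In the screened case, $\hat\Psi(v)=\hat\Psi(\bar v)$ also when $s+z\ge L^*$.
\end{enumerate}

\emph{The local case.} Put $L^*=\lceil4\lambda/\e\rceil$ and $L=L^*+2$. Take $\eta$, $\delta$ and $\Psi$ from Lemma~\ref{lem:hide}, and let $\hat\Psi(x,s,z)=\Psi(x,s\wedge L^*,z)$. This function is DR because $\partial_s\Psi\ge0$.

\emph{The screened case.} Take $L$ and $(P',Q')$ from Lemma~\ref{lem:extend}. Put $M''=M'+1$ and $L^*=\lceil2M''(m+1)^2/\e^2\rceil$. Apply Lemma~\ref{lem:hide} to $(P',Q')$ with length $L^*+1$. This determines $\eta$, $\delta$ and a function $\Psi$ on $\Omega_{L^*}$ that is non-decreasing in $s$ and $z$. Let $\mu=(s+z)/L^*$, and define
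\[
\hat\Psi=(1-\mu)\Psi+\mu M''R\quad\text{if }\mu\le1,\qquad\qquad\hat\Psi=M''R\quad\text{if }\mu\ge1 .
\]
The function $\Delta=M''R-\Psi$ is non-negative and non-increasing in all variables. For $\mu\le1$, the Hessian of $\hat\Psi$ is $(1-\mu)\nabla^2\Psi+\nabla\mu\,\nabla\Delta^{\top}+\nabla\Delta\,\nabla\mu^{\top}$, which has non-positive entries. In that region we also have
\[
\nabla\hat\Psi=M''\nabla R-(1-\mu)\nabla\Delta+\Delta\nabla\mu\ \ge\ M''\nabla R,
\]
and the right side is the constant gradient of $\hat\Psi$ for $\mu>1$. So $\hat\Psi$ is DR everywhere. Properties (B) and (C) are immediate. Property (A) holds because $|\hat\Psi-\Psi|=\mu\Delta\le\e$ for $s+z\le2/\e$.

\emph{Hiding a solution.} Choose a rational $\rho_0\in(0,1)$ with $\rho_0L^*\le\delta/8$. Let $q$ be a large integer for which all the sizes below are integral. The ground set is a disjoint union of $E_0,E_1,\dots,E_m$, with $|E_0|=\beta q/\rho_0$ and $|E_j|=w_jq$ for $j\ge1$. For each $j\ge0$, choose a uniformly random subset $A_j\subseteq E_j$ of size $\rho_j|E_j|$. Associate with a set $S$ the point $v(S)$ given by
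\[
a_j=\frac{|S\cap A_j|}{|A_j|},\qquad b_j=\frac{|S\cap(E_j\setminus A_j)|}{|E_j\setminus A_j|},\qquad
s=\frac{|S\cap(E_0\setminus A_0)|}{\beta q},\qquad z=\frac{|S\cap A_0|}{\beta q}.
\]
Both $f_1(S)=\hat\Psi(v(S))$ and $f_0(S)=\hat\Psi(\bar v(S))$ are non-negative and submodular. The function $f_0$ does not depend on the hidden sets, because $\bar x_j=|S\cap E_j|/|E_j|$ and $s+z=|S\cap E_0|/(\beta q)$.

Impose the cardinality bound $k=B^*q$. The set $\bigcup_jA_j$ is feasible, and its $f_1$-value is $\hat\Psi(x^*,0,1)$. Every feasible set has $f_0$-value $\hat\Psi(\theta,s,0)$ for some admissible $(\theta,s)$.

Fix a set $S$ with $s+z\le L^*$. Both $a_j$ and $b_j$ have mean $\bar x_j$, and $z$ has mean $\rho_0(s+z)\le\delta/8$. By Hoeffding's inequality for sampling without replacement, $\|x-\bar x\|_2\le\delta/2$ and $z\le\delta/4$ with probability $1-e^{-\Omega(q)}$. In that event $\|v-\bar v\|_2\le\delta$, so (B) gives $f_1(S)=f_0(S)$.

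In the screened case, (C) gives this equality for all other sets. In the local case, other sets are never queried. Indeed, the ground set has size $\Theta(q)$, so for large $q$ every query has size at most $2\lambda k$, and hence $s+z\le4\lambda/\e\le L^*$.

Now take an algorithm with polynomially many queries and guarantee $\alpha$, which is $\lambda$-local in the local case. When it is run on $f_0$, its queries and its output are independent of the hidden sets. By a union bound, with probability $1-o(1)$ the function $f_1$ agrees with $f_0$ on all of them. The run on $f_1$ with the same random bits is then identical. Since $\hat\Psi$ is bounded,
\[
\alpha\,\hat\Psi(x^*,0,1)\ \le\ \max_{(\theta,s)\text{ admissible}}\hat\Psi(\theta,s,0)+o(1).
\]
Let $q\to\infty$, take the supremum over the algorithms, and apply (A) to both sides.
\end{proof}

\end{document}
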